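\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\tF}{\widetilde{F}}

\title[Non-degenerate $\mu$-constant deformations]{A short proof that
non-degenerate $\mu$-constant deformations are topologically trivial
and equimultiple}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give an elementary proof of Abderrahmane's theorem that a
$\mu$-constant family of Newton non-degenerate isolated hypersurface
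singularities is topologically trivial and equimultiple. It rests on
the maximum principle and on one explicit vector field.
\end{abstract}

\maketitle

Let $f\colon(\C^n,0)\to(\C,0)$ be a holomorphic germ with an isolated
critical point. Write $m(f)$ for its order of vanishing, $J(f)$ for
the ideal of $\mathcal O_n$ generated by its partial derivatives, and
$\mu(f)=\dim\mathcal O_n/J(f)$ for its Milnor number. A deformation of
$f$ is a holomorphic germ $F(z,t)=F_t(z)$ with $F_0=f$ and $F_t(0)=0$.
It is $\mu$-constant if $\mu(F_t)=\mu(f)$ for small $t$, and
equimultiple if $m(F_t)=m(f)$ for small $t$. We call it topologically
trivial if there is a germ of homeomorphism $(z,t)\mapsto(h_t(z),t)$
with $h_0=\mathrm{id}$, $h_t(0)=0$ and $F_t\circ h_t=f$. Such a
homeomorphism also trivializes the family of hypersurfaces
$F_t^{-1}(0)$.

For arbitrary $\mu$-constant families both properties lie deep.
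Triviality for $n\neq3$ is due to L\^e--Ramanujam \cite{LR} and
Timourian \cite{Ti}, and the case $n=3$ has been announced in
\cite{OA}. Equimultiplicity was proved by Fern\'andez de Bobadilla and
Pe{\l}ka \cite{FP} by symplectic methods. For non-degenerate families,
after work of Oka \cite{Ok}, both were obtained by Abderrahmane
\cite{Ab}. His proof uses Kouchnirenko's formula for $\mu$ \cite{Ko},
the L\^e--Saito--Teissier criterion \cite{LS,Te} and Bekka's isotopy
theorem for $(c)$-regular stratifications \cite{Be}.
Leyton-\'Alvarez, Mourtada and Spivakovsky \cite{LMS} derived
triviality from a simultaneous embedded resolution. They also record a
shorter route, suggested by their referee: induce the family from a
linear one and apply Parusi\'nski's theorem \cite{Pa} on families
$f+tg$. That theorem in turn uses the L\^e--Saito criterion, a
{\L}ojasiewicz-type inequality on $F^{-1}(0)$, and the gluing of two
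vector fields.

The proof below uses none of these results. From \cite{Ab} we take the
idea of adding to $F$ a linear combination $\lambda G$ of the vertex
monomials $G=(z^\alpha)$, and of using $|G|$ as a control function. We
then make two observations. First, non-degeneracy bounds the gradient
of $F+\lambda G$ from below on a circle $|t|=\delta$, and the maximum
principle carries this bound to $t=0$ (Lemma~\ref{key}). This gives
equimultiplicity and shows that no critical point leaves the origin.
Second, the absence of such critical points is already the estimate
needed to integrate Kuo's vector field \cite{Ku}, provided that the
field is formed in the metric induced by $G$ (Theorem~\ref{crit}).

\begin{notation}
We write $\p_i=\p/\p z_i$, and we regard $\p_zF=(\p_1F,\dots,\p_nF)$ as
a row vector. Norms are Hermitian, $A^*$ is the conjugate transpose of
$A$, and $\m$ is the maximal ideal of $\mathcal O_n$. For
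$\alpha\in\N^n$ put $\deg\alpha=\alpha_1+\dots+\alpha_n$. The relation
$\varphi\lesssim\psi$ means that $\varphi\le C\psi$ near the origin,
for some constant $C$. Throughout, $\mu=\mu(f)$.
\end{notation}

\section{Newton polyhedron, main result}

The Newton polyhedron of a set $S\subset\N^n$ is the convex hull of
$S+\R^n_{\ge0}$. It has finitely many vertices, all in $S$, and it is
\emph{convenient} if it meets every coordinate axis. For
$g=\sum c_\nu z^\nu$ let $\Gamma_+(g)$ be the Newton polyhedron of
$\{\nu:c_\nu\ne0\}$. For a compact face $\gamma$ of $\Gamma_+(g)$ put
$g_\gamma=\sum_{\nu\in\gamma}c_\nu z^\nu$. These face polynomials are
exactly the initial forms of $g$ with respect to positive weights. The
germ $g$ is \emph{non-degenerate} if none of them has a critical point
in $(\C^*)^n$.

\begin{thm}\label{main}
Let $F\colon(\C^n\times\C,0)\to(\C,0)$ be a $\mu$-constant deformation
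of a germ $f$ with an isolated critical point. If $F_t$ is
non-degenerate for all small $t\neq0$, then $F$ is topologically
trivial and equimultiple.
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{Ab}. The polyhedron $\Gamma_+(F_t)$
may change at $t=0$ and need not be convenient, and $f$ itself may be
degenerate.
\end{rem}

\section{A criterion for topological triviality}

We need two textbook facts about the Milnor number.

\begin{enumerate}
\item[(M1)] A deformation $H(z,y)$ of $f$, with any number of
parameters $y$, is $\mu$-constant if and only if $\p_zH(z,y)\neq0$ for
all $(z,y)$ near the origin with $z\neq0$.
\item[(M2)] If $\mu(g)=\mu$ and $P\in\m^{\mu+2}$, then $\mu(g+P)=\mu$.
\end{enumerate}

The first holds because the Milnor numbers of the critical points of
$H_y$ in a fixed small ball add up to $\mu$ when $y$ is small
\cite[Theorem I.2.6]{GLS}. For the second, $\m^\mu\subset J(g)$ gives
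$\p_iP\in\m J(g)$, so $J(g+P)=J(g)$ by Nakayama's lemma.

\begin{thm}\label{crit}
Let $F$ be a one-parameter deformation of $f$, and let
$G\colon(\C^n,0)\to(\C^q,0)$ be holomorphic. Assume that
\begin{enumerate}
\item[(i)] $|\p_tF|\lesssim|G|$;
\item[(ii)] $F+\lambda G=F+\sum_j\lambda_jG_j$ is a $\mu$-constant
deformation of $f$ with parameters $(t,\lambda)\in\C\times\C^q$.
\end{enumerate}
Then $F$ is topologically trivial.
\end{thm}

\begin{proof}
Append to $G$ all monomials of degree $\mu+2$. This preserves (i), and
by (M2) it preserves (ii). Now $G$ vanishes only at $0$, and its
Jacobian matrix $A=A(z)$ is injective for $z\neq0$: if $z_i\ne0$, the
functions $z_i^{\mu+1}z_j$, $1\le j\le n$, have independent
differentials. By (i), (ii) and (M1) there are $r,\delta,\e,K>0$ such
that, for $0<|z|\le r$ and $|t|\le\delta$,
\begin{equation}\label{nosplit}
|\p_tF|\le K|G|,\qquad\text{and}\qquad
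\p_zF+\lambda A\neq0\ \text{ whenever }|\lambda|<\e .
\end{equation}
On this set define
$$
u=(A^*A)^{-1}(\p_zF)^*,\qquad \ell=(Au)^* .
$$
Then $\ell A=\p_zF$, so \eqref{nosplit} forces $|\ell|\ge\e$. Moreover
$(\p_zF)u=\ell Au=|\ell|^2$. Hence $v=-(\p_tF)\,u/|\ell|^2$ is smooth
and satisfies
\begin{equation}\label{field}
\p_tF+(\p_zF)v=0,\qquad
|Av|=\frac{|\p_tF|}{|\ell|}\le\frac K\e\,|G| .
\end{equation}

For $|t|<\delta$ consider the differential equation
$$
z'(s)=t\,v(z(s),st),\qquad 0\le s\le1,
$$
in the punctured ball $0<|z|<r$. By \eqref{field}, along a solution
$F(z(s),st)$ is constant and
$\bigl|\frac{d}{ds}\log|G(z(s))|\bigr|\le\delta K/\e$. So $|G|$ varies
by a factor of at most $M=e^{\delta K/\e}$. Let
$$
U=\Bigl\{z:\ |z|<r,\ \ M|G(z)|<\min_{|x|=r}|G(x)|\Bigr\}.
$$
A solution that meets $U\setminus\{0\}$ stays in a compact subset of
the punctured ball, and therefore exists on all of $[0,1]$. Define
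$h_t\colon z(0)\mapsto z(1)$ and $k_t\colon z(1)\mapsto z(0)$ on
$U\setminus\{0\}$, and set $h_t(0)=k_t(0)=0$. Both maps are smooth in
$(z,t)$ for $z\ne0$. They are continuous in $(z,t)$ along $z=0$,
because $|G\circ h_t|$ and $|G\circ k_t|$ are at most $M|G|$ and $G$
vanishes only at $0$. By uniqueness of solutions they are mutually
inverse near $0$. Finally, $h_0=\mathrm{id}$ and $F_t\circ h_t=f$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $F=\sum c_\nu(t)z^\nu$, and let $\Gamma_+$ be the Newton
polyhedron of $S=\{\nu:c_\nu\not\equiv0\}$. Then
$\Gamma_+(f)\subset\Gamma_+$, and $\Gamma_+(F_t)=\Gamma_+$ for small
$t\neq0$. Let $V$ be the set of vertices of $\Gamma_+$, and put
$$
G(z)=(z^\alpha)_{\alpha\in V},\qquad
\tF(z,t,\lambda)=F(z,t)+\lambda G(z).
$$
Each $\nu\in\Gamma_+\cap\N^n$ is, coordinate by coordinate, at least a
convex combination of vertices. Thus
\begin{equation}\label{mono}
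|z^\nu|\le|G(z)|\qquad(\nu\in\Gamma_+\cap\N^n,\ |z|\le1).
\end{equation}
The monomials $z^\nu$, $\nu\in S$, are multiples of finitely many of
them, so $\p_tF$ is a finite combination of such monomials with
holomorphic coefficients. Hence
\begin{equation}\label{dt}
|\p_tF|\lesssim|G| .
\end{equation}

We first treat the case where $\Gamma_+$ is convenient. Choose an
integer $N\ge2$ such that the exponents of $z_1^N,\dots,z_n^N$ lie in
$\Gamma_+$, and put $\theta=1-1/N$. By \eqref{mono},
$|z_i|\le|G(z)|^{1/N}$ for $|z|\le1$.

\begin{lem}\label{key}
Near $(z,t,\lambda)=(0,0,0)$ we have $|G|^\theta\lesssim|\p_z\tF|$.
\end{lem}

\begin{proof}
By (M1) we may fix $\delta>0$ and $0<r\le1$ such that $F$ is
holomorphic near $\{|z|\le r,\ |t|\le\delta\}$, the gradient $\p_zF$
vanishes there only for $z=0$, and $F_t$ is non-degenerate with
polyhedron $\Gamma_+$ for $|t|=\delta$.

\emph{The estimate on the circle.} After decreasing $r$, there is
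$c>0$ with
\begin{equation}\label{newton}
\sum_i|z_i\p_iF|\ge2c\,|G|\qquad(|z|\le r,\ |t|=\delta).
\end{equation}
This is a well-known form of non-degeneracy (cf.\ \cite{Yo}), and we
recall its proof. If it fails, then, $(\C^*)^n$ being dense, the
semianalytic set
$$
\Bigl\{(z,t,\sigma)\in(\C^*)^n\times\C\times\R:\ |t|=\delta,\ \
\sum_i|z_i\p_iF|^2<\sigma|G|^2\Bigr\}
$$
has a point $(0,t_0,0)$ in its closure. The curve selection lemma
\cite{Lo} gives a real analytic arc $(z(s),t(s))\to(0,t_0)$ along
which $z_i\p_iF=o(|G|)$ for every $i$, with
$z_i(s)=a_is^{w_i}+\cdots$, $a_i\neq0$ and $w_i>0$. Let $d$ be the
minimum of $\langle w,\cdot\rangle$ on $\Gamma_+$, and let $\gamma$ be
the compact face where it is attained. Along the arc,
$$
|G|=O(s^d),\qquad
z_i\p_iF=a_i\,\p_i(F_{t_0})_\gamma(a)\,s^d+o(s^d).
$$
So $a\in(\C^*)^n$ is a critical point of $(F_{t_0})_\gamma$, a
contradiction.

Since $z_i\p_iz^\alpha=\alpha_iz^\alpha$, there is $\e>0$ such that
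$\sum_i|z_i\p_i(\lambda G)|\le c|G|$ for $|\lambda|\le\e$. Then
\eqref{newton} gives
$c|G|\le\sum_i|z_i\p_i\tF|\le n|G|^{1/N}|\p_z\tF|$, whence
\begin{equation}\label{circle}
|G|^\theta\le\frac nc\,|\p_z\tF|\qquad
(|z|\le r,\ |t|=\delta,\ |\lambda|\le\e).
\end{equation}

\emph{From the circle to the disc.} The gradient $\p_zF$ has no zero
on the compact set $\{|z|=r,\ |t|\le\delta\}$. After decreasing $\e$,
we therefore have $|\p_z\tF|\ge\eta>0$ on this set for all
$|\lambda|\le\e$. Take $(p,\tau,\lambda)$ so close to the origin that
$|p|<r$, $|\tau|<\delta$, $|\lambda|<\e$, and
$\xi=\p_z\tF(p,\tau,\lambda)$ has norm less than $\eta$. Consider
$$
Z=\{(z,t):\ |z|\le r,\ |t|\le\delta,\ \ \p_z\tF(z,t,\lambda)=\xi\}.
$$
This compact set contains $(p,\tau)$ and does not meet $\{|z|=r\}$.
Its part in $\{|t|<\delta\}$ is an analytic set given by $n$ equations
in $n+1$ variables, so all its components have positive dimension. By
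the maximum principle on analytic sets \cite{Ch}, each $|z^\alpha|$,
$\alpha\in V$, attains its maximum over $Z$ at a point with
$|t|=\delta$. There \eqref{circle} applies, and so
$$
|p^\alpha|^\theta\le\max_Z|z^\alpha|^\theta\le\frac nc\,|\xi|
=\frac nc\,|\p_z\tF(p,\tau,\lambda)|\qquad(\alpha\in V).
$$
The lemma follows.
\end{proof}

Put $t=0$, $\lambda=0$ and $z=(s,\dots,s)$ in the lemma. For
$\alpha\in V$ we obtain $|s|^{\theta\deg\alpha}\lesssim|s|^{m(f)-1}$,
and therefore
$$
\deg\alpha>\theta\deg\alpha\ge m(f)-1 .
$$
Thus $m(F_t)=\min_{\alpha\in V}\deg\alpha\ge m(f)$ for small $t\ne0$.
The opposite inequality holds because $\Gamma_+(f)\subset\Gamma_+$. So
$F$ is equimultiple.

The lemma also shows that $\p_z\tF\neq0$ for $z\neq0$ near the origin.
By (M1), $\tF$ is $\mu$-constant. Together with \eqref{dt} and
Theorem~\ref{crit}, this proves that $F$ is topologically trivial.

\medskip

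It remains to remove the assumption that $\Gamma_+$ is convenient. We
use the customary device of adding high powers of the variables (cf.\
\cite{Ko,BO}). Suppose that $\Gamma_+$ misses the $i$-th axis. For
each compact face $\gamma$ of $\Gamma_+$ fix positive weights
$w^\gamma$ such that $\langle w^\gamma,\cdot\rangle$ has a constant
value $d_\gamma$ on $\gamma$. Choose $k>\max(\mu+1,m(f))$ with
$kw^\gamma_i>d_\gamma$ for every $\gamma$.

We claim that $g+z_i^k$ is non-degenerate for $g=F_t$ and small
$t\ne0$. Its face polynomials have the form $g_\gamma$, $z_i^k$ or
$Q=g_\gamma+z_i^k$, and only the last needs checking. A face
polynomial is weighted homogeneous of positive degree, so it vanishes
at its critical points. At a critical point of $Q$ we thus have
$$
0=\sum_jw^\gamma_jz_j\p_jQ-d_\gamma Q=(kw_i^\gamma-d_\gamma)z_i^k .
$$
Hence $z_i=0$, which proves the claim.

After at most $n$ such steps we reach $F'=F+P(z)$, with
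$P\in\m^{\mu+2}$, whose polyhedron is convenient. The germ $F'_t$ is
non-degenerate for small $t\neq0$. For all small $t$ it has the same
multiplicity as $F_t$ and, by (M2), the same Milnor number. The
convenient case applies to $F'$, so $F$ is equimultiple. If $G'$ is
the vector of vertex monomials of $F'$, that case also shows that
$F'+\lambda G'$ is $\mu$-constant and that
$|\p_tF|=|\p_tF'|\lesssim|G'|$. By (M2), $F+\lambda G'$ is
$\mu$-constant too. Theorem~\ref{crit}, applied to $F$ and $G'$,
completes the proof of Theorem~\ref{main}. \qed

\begin{rem}
The passage from the circle to the disc is an elementary counterpart
of Teissier's specialization of integral dependence \cite{Te}; see
also \cite[Theorem 4.1]{Pl}. Reading off the multiplicity from a
gradient inequality goes back to Trotman and Greuel (see \cite{Gr} and
\cite[Proposition 1.1]{PT}). Gradients for metrics adapted to a Newton
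polyhedron appear in \cite{Ab2}. The use of the freedom in a linear
parameter to control a flow comes from \cite{Pa}, and \cite{MP}
studies the topological type of the zero sets in linear families whose
critical points do not split.
\end{rem}

We end with an example showing that Theorem~\ref{crit} also recovers
the result on which the shorter route of \cite{LMS} depends.

\begin{example}
Let $F=f+tg$ be $\mu$-constant, and take $G=g$. Then $\p_tF=G$ and
$F_t+\lambda G=F_{t+\lambda}$, so $F$ is topologically trivial. This
is \cite[Corollary 2.1]{Pa}. It applies, for instance, to the
Brian\c{c}on--Speder family $z_1^5+z_2z_3^7+z_2^{15}+tz_1z_3^6$, which
is not Whitney equisingular \cite{BS}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ab2} O. M. Abderrahmane, \emph{Poly\`edre de Newton et
trivialit\'e en famille}, J. Math. Soc. Japan \textbf{54} (2002),
513--550.

\bibitem{Ab} O. M. Abderrahmane, \emph{On deformation with constant
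Milnor number and Newton polyhedron}, Math. Z. \textbf{284} (2016),
167--174; arXiv:1503.02472.

\bibitem{Be} K. Bekka, \emph{$(c)$-r\'egularit\'e et trivialit\'e
topologique}, Lecture Notes in Math. \textbf{1462}, Springer, 1991,
42--62.

\bibitem{BS} J. Brian\c{c}on and J.-P. Speder, \emph{La trivialit\'e
topologique n'implique pas les conditions de Whitney}, C. R. Acad.
Sci. Paris \textbf{280} (1975), 365--367.

\bibitem{BO} S. Brzostowski and G. Oleksik, \emph{On combinatorial
criteria for non-degenerate singularities}, Kodai Math. J. \textbf{39}
(2016), 455--468.

\bibitem{Ch} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem{FP} J. Fern\'andez de Bobadilla and T. Pe{\l}ka,
\emph{Symplectic monodromy at radius zero and equimultiplicity of
$\mu$-constant families}, Ann. of Math. \textbf{200} (2024), 153--299.

\bibitem{Gr} G.-M. Greuel, \emph{Constant Milnor number implies
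constant multiplicity for quasihomogeneous singularities}, Manuscripta
Math. \textbf{56} (1986), 159--166.

\bibitem{GLS} G.-M. Greuel, C. Lossen and E. Shustin,
\emph{Introduction to singularities and deformations}, Springer, 2007.

\bibitem{Ko} A. G. Kouchnirenko, \emph{Poly\`edres de Newton et
nombres de Milnor}, Invent. Math. \textbf{32} (1976), 1--31.

\bibitem{Ku} T.-C. Kuo, \emph{On $C^0$-sufficiency of jets of
potential functions}, Topology \textbf{8} (1969), 167--171.

\bibitem{LR} L\^e D. T. and C. P. Ramanujam, \emph{The invariance of
Milnor's number implies the invariance of the topological type}, Amer.
J. Math. \textbf{98} (1976), 67--78.

\bibitem{LS} L\^e D. T. and K. Saito, \emph{La constance du nombre de
Milnor donne des bonnes stratifications}, C. R. Acad. Sci. Paris
\textbf{277} (1973), 793--795.

\bibitem{LMS} M. Leyton-\'Alvarez, H. Mourtada and M. Spivakovsky,
\emph{Newton non-degenerate $\mu$-constant deformations admit
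simultaneous embedded resolutions}, Compos. Math. \textbf{158} (2022),
1268--1297; arXiv:2001.10316.

\bibitem{Lo} S. {\L}ojasiewicz, \emph{Ensembles semi-analytiques},
IH\'ES notes, 1965.

\bibitem{MP} A. Menegon and M. da Silva Pereira, \emph{On deformations
of isolated singularity functions}, arXiv:2206.10035.

\bibitem{Ok} M. Oka, \emph{On the weak simultaneous resolution of a
negligible truncation of the Newton boundary}, Contemp. Math.
\textbf{90} (1989), 199--210.

\bibitem{OA} OpenAI, \emph{Topological triviality of $\mu$-constant
families of surface singularities}, preprint, September 2026,
\texttt{github.com/openai/math}.

\bibitem{Pa} A. Parusi\'nski, \emph{Topological triviality of
$\mu$-constant deformations of type $f(x)+tg(x)$}, Bull. London Math.
Soc. \textbf{31} (1999), 686--692.

\bibitem{PT} C. Pl\'enat and D. Trotman, \emph{On the multiplicities
of families of complex hypersurface-germs with constant Milnor
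number}, arXiv:1202.5177.

\bibitem{Pl} A. P{\l}oski, \emph{Semicontinuity of the {\L}ojasiewicz
exponent}, arXiv:1102.4730.

\bibitem{Te} B. Teissier, \emph{Cycles \'evanescents, sections planes
et conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973),
285--362.

\bibitem{Ti} J. G. Timourian, \emph{The invariance of Milnor's number
implies topological triviality}, Amer. J. Math. \textbf{99} (1977),
437--446.

\bibitem{Yo} E. Yoshinaga, \emph{Topologically principal part of
analytic functions}, Trans. Amer. Math. Soc. \textbf{314} (1989),
803--814.

\end{thebibliography}
\end{document}
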